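\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\var}{\mathrm{Var}}

\numberwithin{equation}{section}

\begin{document}

\title[Subroughness and superconcentration]{A short proof of the equivalence of subroughness and superconcentration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee proved that in a large class of growing random surfaces, the variance of the height is sublinear in time if and only if the same is true of the mean squared difference between the heights at two distinct sites. This note gives a short, self-contained proof of the theorem in its quantitative form, with an explicit universal constant. The height is expanded in Hermite polynomials, and each term is bounded directly in terms of the height difference by a telescoping sum. The random walk representation, the smoothing argument, Talagrand's inequality and the averaging trick used in the original proof are not needed.
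\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}
Consider a random surface growing over $\zz^d$, whose height above the site $x$ at time $t$ is $f(t,x)$. If the columns grow as independent random walks, the variance of $f(t,x)$ is proportional to $t$. When neighboring columns interact, one usually expects the variance to be $o(t)$, a property known as \emph{superconcentration}~\cite{chatterjee14}.

The standard way to prove superconcentration comes from the work of Benjamini, Kalai and Schramm~\cite{bks03} on first-passage percolation. The quantity of interest is replaced by an average of its translates, on which every noise variable has small influence, and Talagrand's $L^1$--$L^2$ inequality~\cite{talagrand94} is applied to the average. Bena\"im and Rossignol~\cite{br08} gave a version based on logarithmic Sobolev inequalities. The method has been carried over to last-passage percolation and directed polymers~\cite{graham12, az13, chatterjee14}, and it is one ingredient in a recent proof of a power saving for rotationally invariant first-passage percolation~\cite{abr26}.

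With this method, Chatterjee~\cite{chatterjee23} showed that in a general class of growth models, superconcentration is equivalent to a property of height differences that he named \emph{subroughness}. He deduced variance bounds of order $t/\log t$ for several models, including variants of ballistic deposition and of the restricted solid-on-solid model. The purpose of this note is to give a simpler proof of the equivalence. The models and the theorem are described below, and the proof occupies Sections~\ref{derivsec}--\ref{proofsec}.

\subsection{The growth models}\label{defsec}
The setting is that of~\cite{chatterjee23}. Fix $d\ge 1$, and let $A\subset\zz^d$ consist of the origin and its $2d$ neighbors. The \emph{noise field} $\mathbf{z}=(z_{t,x})_{t\ge 1,\,x\in\zz^d}$ is a family of independent standard Gaussian variables. The surface $f:\zz_{\ge0}\times\zz^d\to\rr$ is defined by $f(0,\cdot)\equiv 0$ and
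\begin{equation}\label{evolve}
f(t+1,x)=\phi\bigl((f(t,x+a))_{a\in A},\,z_{t+1,x}\bigr),
\end{equation}
where the \emph{driving function} $\phi:\rr^A\times\rr\to\rr$ satisfies three conditions, for all values of the arguments.
\begin{itemize}
\item \emph{Equivariance:} $\phi(u+c,z)=\phi(u,z)+c$, where the real number $c$ is added to every coordinate of $u$.
\item \emph{Monotonicity:} $\phi(u,z)\le\phi(u',z)$ whenever $u\le u'$ coordinatewise.
\item \emph{Lipschitz dependence on the noise:} $|\phi(u,z)-\phi(u,z')|\le L|z-z'|$, where $L>0$ is a constant.
\end{itemize}
No differentiability is assumed. Since the initial surface is flat, substituting $z_{s,y+b}$ for $z_{s,y}$, for all $s$ and $y$, turns $f(t,x)$ into $f(t,x+b)$. In particular, the law of $f(t,\cdot)$ is translation invariant.

\subsection{The equivalence theorem}\label{equivsec}
For $t\ge 1$ and $b\in\zz^d$, put
\[
\alpha_t:=\frac{\var(f(t,x))}{L^2t},\qquad
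\beta_{b,t}:=\frac{\ee[(f(t,x)-f(t,x+b))^2]}{4L^2t}.
\]
Neither quantity depends on $x$. The surface is called \emph{superconcentrated} if $\alpha_t\to0$ as $t\to\infty$. It is called \emph{subrough} if $\beta_{b,t}\to 0$ for some $b\ne0$, and \emph{completely subrough} if $\beta_{b,t}\to0$ for every $b\neq 0$.

\begin{thm}[{\cite[Theorem 1.2]{chatterjee23}}]\label{equivthm}
If $f$ has one of these three properties, then it has all of them.
\end{thm}

This follows at once from the next result. Its first inequality shows that superconcentration implies complete subroughness, and its second shows that subroughness implies superconcentration.

\begin{thm}\label{quantthm}
For all $t\ge1$ and $b\ne0$, we have $\alpha_t\le 1$ and
\[
\beta_{b,t}\le\alpha_t\le\frac{20}{|\log\beta_{b,t}|},
\]
where the right side is read as $0$ if $\beta_{b,t}=0$ and as $\infty$ if $\beta_{b,t}=1$.
\end{thm}

With an unspecified universal constant in place of $20$, the displayed bounds are Theorem~1.3 of~\cite{chatterjee23}. The proof given there, which is the only one we know of, has four components. The derivatives of the height with respect to the noise are represented by a backward random walk. A smoothing argument deals with nondifferentiable $\phi$. The height is averaged over translates. Finally, Talagrand's inequality is applied to the average.

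The proof of Theorem~\ref{quantthm} in Section~\ref{proofsec} uses none of these. From the dynamics it needs only translation covariance and the fact that the gradient of the height in each time layer of the noise has $\ell^1$ norm at most $L$. We look at one degree of the Hermite expansion at a time. If that degree carries much variance, the $\ell^1$ bound forces some site to have a large influence on it. But the influence is zero far away, and its total variation in the direction $b$ is controlled by $\beta_{b,t}$. So every fixed degree is negligible when $\beta_{b,t}$ is small, while the high degrees are negligible because the gradient is bounded.

Some ingredients are borrowed. Separating low and high degrees, with a moment comparison for the low ones, is the strategy of Kahn, Kalai and Linial~\cite{kkl88}. The comparison we need is a classical special case of hypercontractivity~\cite{bonami70, nelson73}, and is proved in a few lines in Section~\ref{hermitesec}. In first-passage percolation, Dembin, Elboim and Peled~\cite{dep23} bounded the influences of the unaveraged passage time by comparing it with its translates. Their argument, which perturbs the edge weights, is different from the telescoping used here.

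\section{A bound on the derivatives}\label{derivsec}
By~\eqref{evolve}, $f(t,x)$ is a function of finitely many noise variables $z_{s,y}$, all with $1\le s\le t$. Write $\partial_{s,y}$ for the partial derivative in $z_{s,y}$. The next lemma rests on the observation of Crandall and Tartar~\cite{ct80} that a monotone map commuting with constants is nonexpansive in the supremum norm. The same observation appears in~\cite[Lemma~4.2]{chatterjee23}, as a step in the smoothing argument.

\begin{lmm}\label{derivlmm}
The height $f(t,x)$ is a Lipschitz function of the noise, and almost surely, for each $1\le s\le t$,
\[
\sum_{y\in\zz^d}|\partial_{s,y}f(t,x)|\le L.
\]
\end{lmm}
\begin{proof}
If $c=\|u-u'\|_\infty$, then $u'-c\le u\le u'+c$. The three conditions on $\phi$ therefore give
\[
|\phi(u,z)-\phi(u',z')|\le\|u-u'\|_\infty+L|z-z'|.
\]
By induction on $t$, the surfaces $f$ and $f'$ generated by two noise fields $\mathbf z$ and $\mathbf z'$ satisfy
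\begin{equation}\label{stable}
|f(t,x)-f'(t,x)|\le L\sum_{s=1}^t\sup_y|z_{s,y}-z'_{s,y}|.
\end{equation}
Thus $f(t,x)$ is Lipschitz, and hence differentiable almost everywhere. At a point of differentiability, fix $s$ and move each $z_{s,y}$ by $\varepsilon$ times the sign of $\partial_{s,y}f(t,x)$. The height changes by $\varepsilon\sum_y|\partial_{s,y}f(t,x)|+o(\varepsilon)$, and by~\eqref{stable} this is at most $L\varepsilon$. Now let $\varepsilon\downarrow0$.
\end{proof}

\section{Hermite expansions}\label{hermitesec}
Everything in this section is standard. The proofs are included to make the note self-contained.

Let $(z_i)_{i\in I}$ be finitely many independent standard Gaussian variables. The Hermite polynomials are given by $h_0=1$ and $h_{m+1}(u)=uh_m(u)-h_m'(u)$, and satisfy $h_m'=mh_{m-1}$. The products $H_k:=\prod_i h_{k_i}(z_i)$, for $k\in\zz_{\ge0}^I$, form an orthogonal basis of the square-integrable functions of $(z_i)_{i\in I}$; see~\cite[Chapters 2 and 3]{janson97}. Let $\ch_n$ be the span of the $H_k$ with $\sum_ik_i=n$, and let $X_n$ denote the orthogonal projection of a function $X$ on $\ch_n$. We write $|\cdot|$ for the Euclidean norm of a finite array.

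\begin{lmm}\label{hermitelmm}
Let $X$ be a Lipschitz function or a polynomial, and let $n\ge1$. Then
\begin{align}
\partial_i(X_n)&=(\partial_iX)_{n-1} &&\text{for all } i\in I,\label{commute}\\
\ee(\nabla P\cdot\nabla X)&=n\,\ee(PX) &&\text{for all } P\in\ch_n.\label{eigen}
\end{align}
\end{lmm}
\begin{proof}
Let $\delta_i$ be the $i$th unit vector of $\zz^I$. We have
\[
\partial_iH_k=k_iH_{k-\delta_i},\qquad \ee(H_k\,\partial_iX)=\ee(H_{k+\delta_i}X),
\]
the second identity being Gaussian integration by parts. By the first identity, $\partial_i(X_n)\in\ch_{n-1}$. By the second, applied to $X$ and to $X_n$, the difference $\partial_iX-\partial_i(X_n)$ is orthogonal to $\ch_{n-1}$. This proves~\eqref{commute}. The two identities also give $\ee(\partial_iH_k\,\partial_iX)=k_i\ee(H_kX)$, and summing over $i$ proves~\eqref{eigen}.
\end{proof}

The next lemma is the Gaussian form of Bonami's inequality~\cite{bonami70, nelson73}. The scalar version of the identity in its proof is familiar from work on the fourth moment theorem~\cite[Chapter 5]{np12}.

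\begin{lmm}\label{momentlmm}
If $P=(P_j)$ is a finite family of elements of $\ch_n$, then
\[
\ee|P|^4\le 9^n(\ee|P|^2)^2.
\]
\end{lmm}
\begin{proof}
We use induction on $n$. For $n=0$, $P$ is constant. For $n\ge1$, the entries of $\nabla P:=(\partial_iP_j)_{i,j}$ lie in $\ch_{n-1}$, and $\ee|\nabla P|^2=n\,\ee|P|^2$ by~\eqref{eigen}. Apply~\eqref{eigen} to $P_j$ and $X=|P|^2P_j$, and sum over $j$. By the Cauchy--Schwarz inequality and the induction hypothesis,
\begin{align*}
n\,\ee|P|^4&=\ee\Bigl(|P|^2|\nabla P|^2+2\Bigl|\sum_jP_j\nabla P_j\Bigr|^2\Bigr)
\le3\,\ee(|P|^2|\nabla P|^2)\\
&\le 3(\ee|P|^4)^{1/2}(\ee|\nabla P|^4)^{1/2}
\le 3^n n\,(\ee|P|^4)^{1/2}\,\ee|P|^2.
\end{align*}
Rearranging gives the claim.
\end{proof}

\section{Proof of Theorem \ref{quantthm}}\label{proofsec}
Fix $t\ge1$ and $b\ne0$, and abbreviate $\alpha=\alpha_t$ and $\beta=\beta_{b,t}$. Let
\[
F:=f(t,0)/L,\qquad G:=f(t,b)/L.
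\]
Since $F$ and $G$ have the same law, $4t\beta=\var(F-G)\le4\var(F)=4t\alpha$. This is the lower bound.

Expand $F$ and $G$ in Hermite polynomials of the finitely many noise variables on which they depend, and put $a_n:=\ee(F_n^2)/t$. Lemma~\ref{derivlmm} implies that $|\nabla F|^2\le t$ almost surely. So by orthogonality and Lemma~\ref{hermitelmm},
\begin{equation}\label{energy}
\sum_{n\ge1}a_n=\alpha,\qquad
\sum_{n\ge1}na_n=\frac1t\sum_{n\ge1}\ee|\nabla F_n|^2=\frac1t\,\ee|\nabla F|^2\le1.
\end{equation}
In particular, $\alpha\le1$. The main step is the following bound on the individual terms.

\begin{lmm}\label{keylmm}
For every $n\ge1$, $a_n\le 2\cdot3^{n-1}\beta^{1/5}$.
\end{lmm}
\begin{proof}
Fix $1\le s\le t$. Let $P_y:=\partial_{s,y}F_n$, $Q_y:=\partial_{s,y}G_n$ and $p_y:=\ee(P_y^2)$, all of which vanish outside a finite set of sites $y$. Define
\[
v_s:=\ee|P|^2=\sum_yp_y,\qquad w_s:=\ee|P-Q|^2.
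\]
We estimate $\max_yp_y$ from both sides.

The shift of the noise that turns $F$ into $G$ only relabels the variables, so it also turns $F_n$ into $G_n$. Hence $\ee(Q_y^2)=p_{y-b}$, and $\ee|Q|^2=v_s$. Since $b\ne 0$, the sequence $p_y,p_{y-b},p_{y-2b},\ldots$ is eventually zero for each $y$. Telescoping along this sequence, and then using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{upper}
\max_yp_y\le\sum_y|p_y-p_{y-b}|\le\ee\sum_y|P_y-Q_y|\,|P_y+Q_y|\le2\sqrt{v_sw_s}.
\end{equation}

By~\eqref{commute}, $P_y$ is the projection of $\partial_{s,y}F$ on $\ch_{n-1}$. Therefore, by Lemma~\ref{derivlmm},
\[
v_s=\ee\sum_yP_y\,\partial_{s,y}F\le\ee\max_y|P_y|.
\]
Jensen's inequality and Lemma~\ref{momentlmm}, applied to each $P_y$ separately, now give
\begin{equation}\label{lower}
v_s^4\le\sum_y\ee(P_y^4)\le9^{n-1}\sum_yp_y^2\le9^{n-1}v_s\max_yp_y.
\end{equation}

Together, \eqref{upper} and~\eqref{lower} show that $v_s^5\le4\cdot81^{n-1}w_s$. It remains to sum over $s$. By~\eqref{eigen},
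\[
\frac1t\sum_{s=1}^tv_s=na_n,\qquad
\frac1t\sum_{s=1}^tw_s=\frac nt\,\ee[(F_n-G_n)^2]\le4n\beta.
\]
So the convexity of $v\mapsto v^5$ on $[0,\infty)$ yields $(na_n)^5\le16\cdot81^{n-1}n\beta$. The lemma follows, since $16\le 2^5$ and $81\le3^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quantthm}]
Only the logarithmic upper bound is left. It is vacuous if $\beta=1$, and if $\beta=0$, then $\alpha=0$ by Lemma~\ref{keylmm}. Otherwise, let $N:=|\log\beta|/10>0$, so that $\beta^{1/5}=e^{-2N}$. Using Lemma~\ref{keylmm} for $n\le N$ and~\eqref{energy} for $n>N$, we obtain
\[
\alpha=\sum_{1\le n\le N}a_n+\sum_{n>N}a_n
\le3^Ne^{-2N}+\frac1N
\le2^{-N}+\frac1N
\le\frac2N=\frac{20}{|\log\beta|}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{az13}
K.~S. Alexander and N.~Zygouras.
Subgaussian concentration and rates of convergence in directed polymers.
\emph{Electron. J. Probab.}, 18, no.~5, 2013.

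\bibitem{abr26}
S.~Armstrong and A.~Bou-Rabee.
Fluctuation bounds for rotationally invariant first-passage percolation.
Preprint, arXiv:2610.42124, 2026.

\bibitem{br08}
M.~Bena\"im and R.~Rossignol.
Exponential concentration for first passage percolation through modified Poincar\'e inequalities.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 44(3):544--573, 2008.

\bibitem{bks03}
I.~Benjamini, G.~Kalai, and O.~Schramm.
First passage percolation has sublinear distance variance.
\emph{Ann. Probab.}, 31(4):1970--1978, 2003.

\bibitem{bonami70}
A.~Bonami.
\'Etude des coefficients de Fourier des fonctions de $L^p(G)$.
\emph{Ann. Inst. Fourier (Grenoble)}, 20(2):335--402, 1970.

\bibitem{chatterjee14}
S.~Chatterjee.
\emph{Superconcentration and Related Topics}.
Springer, Cham, 2014.

\bibitem{chatterjee23}
S.~Chatterjee.
Superconcentration in surface growth.
\emph{Random Structures Algorithms}, 62(2):304--334, 2023. arXiv:2103.09199.

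\bibitem{ct80}
M.~G. Crandall and L.~Tartar.
Some relations between nonexpansive and order preserving mappings.
\emph{Proc. Amer. Math. Soc.}, 78(3):385--390, 1980.

\bibitem{dep23}
B.~Dembin, D.~Elboim, and R.~Peled.
On the influence of edges in first-passage percolation on $\zz^d$.
arXiv:2307.01162, 2023.

\bibitem{graham12}
B.~T. Graham.
Sublinear variance for directed last-passage percolation.
\emph{J. Theoret. Probab.}, 25(3):687--702, 2012.

\bibitem{janson97}
S.~Janson.
\emph{Gaussian Hilbert Spaces}.
Cambridge University Press, Cambridge, 1997.

\bibitem{kkl88}
J.~Kahn, G.~Kalai, and N.~Linial.
The influence of variables on Boolean functions.
In \emph{29th Annual Symposium on Foundations of Computer Science}, pages 68--80. IEEE, 1988.

\bibitem{nelson73}
E.~Nelson.
The free Markoff field.
\emph{J. Funct. Anal.}, 12:211--227, 1973.

\bibitem{np12}
I.~Nourdin and G.~Peccati.
\emph{Normal Approximations with Malliavin Calculus: From Stein's Method to Universality}.
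Cambridge University Press, Cambridge, 2012.

\bibitem{talagrand94}
M.~Talagrand.
On Russo's approximate zero-one law.
\emph{Ann. Probab.}, 22(3):1576--1587, 1994.

\end{thebibliography}

\end{document}
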